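\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fT}{\mathfrak T}
\newcommand{\Mod}{\mathrm{Mod}}
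\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Teich}{\mathrm{Teich}}

\title[Periods and supermoduli]{The Period Map Almost Never Extends to Supermoduli Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every genus $g\geq3$ and for both spin parities, the classical period map has no holomorphic extension to supermoduli space. This implies non-projectedness, and it persists on super Torelli space, to which no non-constant polynomial in the periods extends. At second order, the obstruction on super Torelli space is carried exactly by the curves with an odd elliptic component. The covering associated with the Johnson kernel is split.
\end{abstract}

\maketitle

\section{Introduction}

A super Riemann surface is a complex supermanifold of dimension $1|1$ with a maximally non-integrable odd distribution \cite{Witten}. In genus $g\geq2$ these objects are parametrised by a superstack with two components $\fM_g^\pm$, whose bosonic truncations are the stacks $\cS_g^\pm$ of even and odd spin curves. Every classical invariant of a curve is therefore defined on the truncation, and one may ask which invariants extend holomorphically in the odd directions. If $\fM_g^\pm$ is \emph{projected}, that is, if it retracts onto $\cS_g^\pm$, then all of them do.

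Donagi--Witten proved that there is no projection for $g\geq5$ \cite{DWnp}. For the compactified stacks, Felder--Kazhdan--Polishchuk proved the same for the even component in genus two \cite{FKP}. Corr\^ea--Noja showed that the odd genus-two compactification is split and that all compactified components with $g\geq3$ are non-projected \cite{CN}. For the open stacks, the even genus-four case is due to Donagi--Noja \cite{DN}, and Corr\^ea--Donagi--Noja then proved non-projectedness for all $g\geq3$ and both parities \cite{CDN}.

These results leave open whether the most important classical invariant, the period matrix, extends. The super period matrix, on which the genus-two computations of D'Hoker--Phong rest \cite{DHP}, extends it on the even component, but has poles where the theta characteristic has sections \cite{Witten,CV}. Non-projectedness does not exclude a different extension without poles. Indeed, a map to the stack $\cA_g$ of principally polarised abelian varieties need not lift to the moduli of curves in the nilpotent directions. Nor does non-projectedness pass to infinite coverings such as Torelli space, where the periods are single-valued functions.

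We answer the question on supermoduli space and on these coverings. Fix a spin structure $\delta$ on a closed oriented surface of genus $g$. Its stabiliser $\Mod_g[\delta]$ in the mapping class group contains the Torelli group $\cI_g$. The latter contains the Johnson kernel $\cK_g$, which is generated by the Dehn twists about separating curves. Each subgroup $\Gamma\subset\Mod_g[\delta]$ determines a covering $\fM_\Gamma$ of the component $\fM_g^\pm$ with the parity of $\delta$. We call $\fT:=\fM_{\cI_g}$ \emph{super Torelli space}. On its truncation the period matrix $\Omega$ is a map to the Siegel upper half-space $\fH_g$. Let $Z_\delta\subset\fH_g$ be the set of period matrices of marked stable curves of compact type having an elliptic component on which $\delta$ is odd. We say that a map \emph{extends to second order} if it extends modulo the cube of the ideal generated by the odd functions.

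\begin{theorem}[Main theorem]\label{thm:main}
Let $g\geq3$, and let $\delta$ be a spin structure of either parity.
\begin{enumerate}
\item The period map $\cS_g^\pm\to\cA_g$ does not extend to a holomorphic map $\fM_g^\pm\to\cA_g$, and $\fT$ is non-projected. More precisely, let $\varphi$ be either a non-constant polynomial function on $\fH_g$, or a holomorphic map with discrete fibres from $\fH_g$ to any complex space. Then $\varphi\circ\Omega$ does not extend to $\fT$, even to second order.
\item Let $V\subset\fH_g$ be a Stein open set. Then $\Omega$ extends to second order over $\Omega^{-1}(V)\subset\fT$ if and only if $V\cap Z_\delta=\emptyset$.
\item The covering $\fM_{\cK_g}$ is split. More precisely, let $\Gamma$ be a normal subgroup of $\Mod_g[\delta]$ containing some term of the lower central series of $\cI_g$. Then the following are equivalent: $\fM_\Gamma$ is split; $\fM_\Gamma$ is projected; the period map extends to $\fM_\Gamma$; and $\Gamma\subset\cK_g$.
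\end{enumerate}
\end{theorem}

The first item contains the non-projectedness theorem of \cite{CDN}, and hence the case $g\geq3$ of \cite{CN}. It shows that not a single entry $\Omega_{ij}$ can be extended, even if modular covariance is abandoned. It also applies to any projective embedding of the Satake compactification by Siegel modular forms. The bound on $g$ is optimal, because $\fM_2^\pm$ are split; see \cite[Section~1]{CDN}. By the third item, the Torelli group cannot be replaced by any later term of the Johnson filtration.

The proof uses the description of the primary obstruction by kernels on the square of the curve, due to Donagi--Witten \cite{DWat}. From \cite{CN} we take the test curve obtained by moving the point at which an elliptic tail is attached. The idea of passing between the boundary and the interior by means of leading Laurent coefficients and extension in codimension two appears in \cite{CDN}. The class detected in those papers comes from the direction of the moving point, which the period map contracts. We find an obstruction in another direction: \emph{a function which extends to $\fT$ cannot depend on the modulus of an odd elliptic tail} (Theorem~\ref{thm:tail}). Away from $Z_\delta$ we construct the required kernels from theta functions of order three. Splitness of $\fM_{\cK_g}$ is deduced from a formula of Hain--Reed \cite{HR}.

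Two questions are not settled here. We do not prove that the extensions in the second item exist beyond second order. We also do not decide whether $\fM_g^\pm$ carries some other non-isotrivial family of abelian varieties, of arbitrary dimension.

Section~\ref{sec:primary} translates the extension problem into a problem about kernels, and Section~\ref{sec:boundary} describes the boundary of Torelli space. The obstruction at odd elliptic tails is established in Section~\ref{sec:tail}. Sections~\ref{sec:theta} and~\ref{sec:johnson} contain the two existence results, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{The primary obstruction and extensions of functions}\label{sec:primary}

We work in the complex analytic category, so our non-existence statements also hold algebraically. From now on $g\geq3$.

\subsection{Coverings of supermoduli space}

The stack $\cS_g^\pm$ is a $\mu_2$-gerbe over $[\Teich_g/\Mod_g[\delta]]$, where $\Teich_g$ is Teichm\"uller space and $\mu_2$ acts on the theta characteristic by signs. For $\Gamma\subset\Mod_g[\delta]$, base change to $[\Teich_g/\Gamma]$ gives a covering of $\cS_g^\pm$. Coverings are insensitive to nilpotents, so we obtain a covering $\fM_\Gamma\to\fM_g^\pm$. The group $\mu_2$ acts by parity. Hence the even functions, and all the coefficient sheaves below, are sheaves on $[\Teich_g/\Gamma]$. The Torelli group acts freely on $\Teich_g$, and we write
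\[
 \cT:=\Teich_g/\cI_g
\]
for Torelli space. It parametrises smooth curves with a symplectic basis of integral homology.

Let $J$ be the ideal generated by odd functions, put $\cF:=J/J^2$, and let $T_+$ be the even tangent bundle. Modulo $J^3$, two local projections differ by a derivation with values in $\wedge^2\cF$. These differences form a cocycle representing the primary obstruction
\[
 \omega_2\in H^1(T_+\otimes\wedge^2\cF).
\]
The higher obstructions to splitting lie in the first cohomology of the bundles $T_+\otimes\wedge^{2k}\cF$ and $\cF^\vee\otimes\wedge^{2k+1}\cF$; see \cite{Green} and \cite[Section~2]{DWnp}. Cartan's Theorem~B therefore gives the following.

\begin{lemma}\label{lem:stein}
If $\Gamma\subset\cI_g$ and $\Teich_g/\Gamma$ is Stein, then $\fM_\Gamma$ is split.
\end{lemma}

\begin{lemma}\label{lem:function}
Let $f$ be a holomorphic function on an open set $U\subset\cT$.
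\begin{enumerate}
\item The function $f$ extends to second order if and only if the contraction $\langle\omega_2,df\rangle$ vanishes in $H^1(U,\wedge^2\cF)$.
\item If the pullback of $f$ to a finite covering of $U$ extends to second order, then so does $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pullbacks of $f$ by local projections are local even lifts of $f$. Modulo $J^3$ their differences form a cocycle representing $\langle\omega_2,df\rangle$. The lifts can be corrected so as to agree exactly when this cocycle is a coboundary. For the second assertion, average an extension over the sheets.
\end{proof}

\subsection{The Donagi--Witten kernels}

Let $\pi:X\to\cT$ be the universal curve, with relative canonical bundle $K$. Let $\pi_2:X\times_\cT X\to\cT$ be its fibre square and $\Delta$ the diagonal. The spin structure $\delta$ gives a theta characteristic $L$ on each fibre. It is defined up to sign, so $L\boxtimes L$ is a line bundle on $X\times_\cT X$, with square $K\boxtimes K$.

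\begin{definition}
Let $q$ be a holomorphic section of $\pi_*K^2=T_+^\vee$ over an open set $U\subset\cT$. A \emph{kernel} for $q$ is a holomorphic section $\sigma$ of $(L^3\boxtimes L^3)(\Delta)$ over $\pi_2^{-1}(U)$ with residue $q$. In a local coordinate this means that
\[
 \sigma(x,y)=\Bigl(\frac{q(y)}{x-y}+\text{holomorphic}\Bigr)\,dx^{3/2}\,dy^{3/2}.
\]
\end{definition}

\begin{theorem}[{Donagi--Witten \cite[Section~3]{DWat}}]\label{thm:DW}
Up to a non-zero normalising constant, $\omega_2$ is the class of the extension
\[
 0\longrightarrow\wedge^2\cF\longrightarrow
 \bigl(\pi_{2*}(L^3\boxtimes L^3)(\Delta)\bigr)^-
 \xrightarrow{\ \mathrm{Res}\ }\pi_*K^2\longrightarrow0.
\]
Here $\cF=\pi_*L^3$, and the superscript denotes the sections whose local coefficient is antisymmetric in $x$ and $y$.
\end{theorem}

\begin{corollary}\label{cor:kernel}
A holomorphic function $f$ on $U\subset\cT$ extends to second order if and only if $df$ admits a kernel over $U$.
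\end{corollary}

\begin{proof}
The connecting homomorphism of this extension sends $df$ to a non-zero constant multiple of $\langle\omega_2,df\rangle$. By Lemma~\ref{lem:function}, $f$ extends to second order exactly when $df$ has an antisymmetric kernel. Antisymmetrising a kernel does not change its residue.
\end{proof}

\section{The boundary of Torelli space}\label{sec:boundary}

\subsection{Curves of compact type}

Let $\cT^c$ be the moduli space of stable curves of compact type with a symplectic homology basis. It is a complex manifold of dimension $3g-3$, and $\cT^c\setminus\cT$ is a normal crossing divisor. The period matrix extends to a proper holomorphic map
\[
 \Omega:\cT^c\longrightarrow\fH_g,
\]
whose restriction to $\cT$ has finite fibres; see \cite{Hain} and \cite[Section~2]{HR}. We keep the notation $\pi:X\to\cT^c$ for the universal curve and $K$ for its dualising sheaf. For $V\subset\fH_g$ open, put
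\[
 \cT_V^c:=\Omega^{-1}(V),\qquad \cT_V:=\cT_V^c\cap\cT.
\]
The next lemma is a local form of the extension argument behind \cite[Theorem~1.2]{CDN}.

\begin{lemma}\label{lem:meromorphic}
Let $V\subset\fH_g$ be open.
\begin{enumerate}
\item Every holomorphic function on $\cT_V$ extends to $\cT_V^c$.
\item If $\cG$ is a torsion-free coherent sheaf on $\cT_V^c$, then every section of $\cG$ over $\cT_V$ is meromorphic along the boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertions are local on $V$, so we may assume that $V$ is Stein. Let
\[
 \cT_V^c\xrightarrow{\ \rho\ }N\longrightarrow V
\]
be the Stein factorisation. Then $N$ is a normal Stein space of pure dimension $3g-3$, the map $\rho$ is bimeromorphic, and $\rho_*\cO=\cO_N$.

The Jacobian of a curve of compact type does not depend on the attaching points. Hence the boundary divisors with an elliptic tail have images of dimension $1+(3g-6)=3g-5$, and the others have images of dimension $3g-6$. Thus the image of the boundary is an analytic subset of codimension at least two in $N$. A holomorphic function on $\cT_V$ descends to the complement of this subset and extends to $N$ by normality. This proves the first assertion.

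For the second, work on one connected component, and let $r$ be the rank of $\cG$. The sheaf $\rho_*\cG^\vee$ is coherent by Grauert's theorem, and globally generated by Cartan's Theorem~A. Hence there is a morphism $e:\cG\to\cO^r$ which is an isomorphism at a general point. It is injective because $\cG$ is torsion-free. If $s$ is a section over $\cT_V$, then $e(s)$ extends by the first assertion. Its class in $\operatorname{coker}e$ is supported on the boundary. By the Nullstellensatz this class is locally killed by a power $t^m$ of an equation of the boundary. Then $t^ms$ extends as a section of $\cG$.
\end{proof}

\subsection{Odd elliptic tails}

A spin structure is equivalent to a quadratic refinement of the intersection form on homology modulo two, and its parity is the Arf invariant \cite{JohnsonSpin}. The homology of a curve of compact type is the orthogonal sum of the homologies of its components. So $\delta$ has a parity on each component. On an elliptic curve, the odd spin structure is the one in which an invariant differential has a single-valued square root.

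\begin{definition}
An \emph{odd tail point} is a point of $\cT^c$ whose curve is
\[
 (C,p)\cup_{p=o}(E,o),
\]
where $C$ is smooth of genus $g-1$, the curve $E$ is elliptic, and $\delta$ is odd on $E$. The \emph{tail disc} through this point is the germ obtained by deforming $(E,o)$ with $(C,p)$ fixed.
\end{definition}

Odd tail points exist for both parities of $\delta$, since the parity on $C$ is unrestricted. The map $\Omega$ is an immersion on each tail disc. We need three standard facts about the boundary near such a point; see \cite[Chapters~XI and~XIII]{ACG}.

\begin{enumerate}
\item[(a)] Near the node, $X$ has the form $zw=t$, where $t$ is an equation of the boundary. The function $z$ restricts to a coordinate on $E$, and $w$ to a coordinate on $C$. The sheaf $K$ is generated by $dz/z=-dw/w$.
\item[(b)] Letting $p$ vary gives a map $C\to\cT^c$, which we call a \emph{moving curve}. The map $\Omega$ is constant on it. The conormal line of the boundary is $T_p^\vee C\otimes T_o^\vee E$, so it restricts to $K_C$ on a moving curve.
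\item[(c)] A holomorphic one-form $q$ on an open subset of $\cT^c$ is a section of $\pi_*K^2$. At an odd tail point, $q|_E$ lies in $H^0(E,K_E^2(o))=H^0(E,K_E^2)$, and it is the restriction of the one-form to the tangent line of the tail disc.
\end{enumerate}

\section{The obstruction at an odd elliptic tail}\label{sec:tail}

We shall show that the leading term of a kernel along the boundary is a section on $C\times C$ of a kind which cannot exist. The second assertion of the next lemma is a variant of Keel's example of a nef and big line bundle on $C\times C$ which is not semiample \cite[Section~3]{Keel}.

\begin{lemma}\label{lem:square}
Let $C$ be a smooth projective curve of genus $h\geq2$, with diagonal $\Delta_C$. Let $a\in\Z$, and let
\[
 R\in H^0\bigl(C\times C,\,(K_C^3\boxtimes K_C^a)((a+3)\Delta_C)\bigr).
\]
If $a<0$, then $R=0$. If $a=1$, then $R|_{\Delta_C}=0$.
\end{lemma}

\begin{proof}
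Suppose that $a<0$. On $\{x\}\times C$ the line bundle is $K_C^a((a+3)x)$, of degree $a(2h-1)+3$. This degree is negative unless $a=-1$ and $h=2$. In that case the bundle is $K_C^{-1}(2x)$, which has degree zero and is non-trivial unless $x$ is a Weierstrass point. Hence $R$ vanishes on $\{x\}\times C$ for general $x$, and $R=0$.

Suppose that $a=1$. The line bundle is trivial on $\Delta_C$, so $R|_{\Delta_C}$ is a constant. If this constant is non-zero, then $R(x,p)/R(p,x)$ is a trivialisation of $K_C^2\boxtimes K_C^{-2}$ near $\Delta_C$ which equals $1$ on $\Delta_C$. Its restriction to the first infinitesimal neighbourhood of the diagonal is a holomorphic connection on $K_C^2$. This is impossible, since $\deg K_C^2\neq0$.
\end{proof}

\begin{theorem}\label{thm:tail}
Let $V\subset\fH_g$ be open, and let $f$ be a holomorphic function on $\cT_V$ which extends to second order. Then the holomorphic extension of $f$ to $\cT_V^c$ is constant on the tail disc through every odd tail point of $\cT_V^c$.
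\end{theorem}

\begin{proof}
By Lemma~\ref{lem:meromorphic}, $q:=df$ is a holomorphic one-form on $\cT_V^c$. By Corollary~\ref{cor:kernel}, it admits a kernel $\sigma$ over $\cT_V$. Let $D$ be a connected component of the set of odd tail points of $\cT_V^c$. It is smooth, open in the boundary, and a union of moving curves. By (c), we have to show that $q|_E=0$ at every point of $D$. Suppose that this is false. Then $q|_E\neq0$ on a dense open subset of $D$.

\smallskip
\emph{Step 1. The square of the kernel.}
Let $W$ be the connected component of $\cT_V\cup D$ containing $D$. It is open in $\cT^c$. Let $X'\subset X|_W$ be the complement of the divisor swept out by the components $C$, and put
\[
 M:=X|_W\times_WX'.
\]
We write points of $M$ as pairs $(x,y)$. Over $D$, the point $y$ lies on $E\setminus\{o\}$. Since $X$ is a manifold and $X'\to W$ is smooth, $M$ is a manifold, and it is connected. The inverse image of $D$ in $M$ is the union of two smooth connected divisors
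\[
 M_C=\{x\in C\},\qquad M_E=\{x\in E\}.
\]
In the coordinates of (a), they are $\{z=0\}$ and $\{w=0\}$ respectively. The diagonal $\Delta$ is a smooth divisor of $M$ disjoint from $M_C$.

The square $\Phi:=\sigma^2$ is a holomorphic section of
\[
 \cL:=(K^3\boxtimes K^3)(2\Delta)
\]
on $M\setminus(M_C\cup M_E)$, with $\Phi|_\Delta=q^2$. In particular $\Phi\neq0$. It is meromorphic on $M$, by Lemma~\ref{lem:meromorphic} applied to
\[
 \cG=\pi_{2*}\mathcal Hom(I_\Delta^2,K^3\boxtimes K^3).
\]
Here $\pi_2$ is the fibre square of $X$ over $\cT_V^c$, and $I_\Delta$ is the ideal of the diagonal. The sheaf $\cG$ is coherent because $\pi_2$ is proper, and torsion-free because $\pi_2$ is flat. Let $a$ and $b$ be the orders of vanishing of $\Phi$ along $M_C$ and $M_E$ respectively.

\smallskip
\emph{Step 2. We have $b=0$.}
On $M_E\setminus M_C$, the leading coefficient $\Phi/t^b$ is a non-zero holomorphic section of $\cL$ twisted by the $b$-th power of the conormal bundle of $D$. This divisor is covered by copies of $C$, obtained by moving $p$ while keeping $x,y\in E\setminus\{o\}$ fixed. On each copy $\cL$ is trivial. By (b), $K_C^b$ therefore has a non-zero section, so $b\geq0$. Since $\Phi|_\Delta=q^2$ does not vanish identically on $\Delta\cap M_E$, we get $b=0$.

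The divisor of $\Phi$ is thus $aM_C$ plus the closure of $2\operatorname{div}(\sigma)$. Consequently $\Phi$ is locally a square on $M\setminus M_C$. Near a point of $M_C\cap M_E$, after trivialising $K^3$ in the variable $y$, we can write
\begin{equation}\label{eq:node}
 \Phi=z^a\,\psi(z,w)^2\,(dz/z)^3.
\end{equation}
The function $\psi$ is holomorphic, and we suppress its dependence on the other coordinates.

\smallskip
\emph{Step 3. The limit on the elliptic tail.}
Fix a point of $D$ at which $q|_E\neq0$, and a point $y\in E\setminus\{o\}$. By (c), $q(y)\neq0$. Choose a local section $\alpha$ of $\pi_*K$ whose restriction to $E$ is a non-zero invariant differential. Then
\[
 u(x):=\Phi(x,y)/\alpha(x)^3
\]
is a meromorphic function on $E$. It is holomorphic outside $\{o,y\}$, has a pole of order exactly two at $y$, and is locally a square on $E\setminus\{o\}$.

We claim that $\sqrt u$ is single-valued. Take a loop in $E\setminus\{o\}$ avoiding the zeros and poles of $u$. The monodromy of $\sqrt{\Phi/\alpha^3}$ along this loop does not change when the loop and the point $y$ are pushed into a nearby smooth fibre. On that fibre $\Phi=\sigma^2$, and $\sigma(\cdot,y)$ is a single-valued meromorphic section of $L^3$. The monodromy is therefore that of $\sqrt\alpha$, regarded as a section of $L$. It is trivial because $\delta$ is odd on $E$.

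So $\sqrt u$ is an elliptic function with a simple pole at $y$ and no poles outside $\{o,y\}$. By the residue theorem it has a pole at $o$. Hence the order of $u$ at $o$ is even and at most $-2$. By \eqref{eq:node}, this order is
\[
 a-3+2\operatorname{ord}_{z=0}\psi(z,0).
\]
We conclude that
\begin{equation}\label{eq:a}
 a\text{ is odd},\qquad a\leq1,\qquad\text{and}\quad \psi(0,0)\neq0\ \text{ if }a=1.
\end{equation}

\smallskip
\emph{Step 4. The limit on the other component.}
By \eqref{eq:node}, the leading coefficient of $\Phi$ along $M_C$ has the local form
\begin{equation}\label{eq:leading}
 (\Phi/t^a)|_{M_C}=-w^{-a-3}\,\psi(0,w)^2\,dw^3.
\end{equation}
It is holomorphic away from $M_C\cap M_E$, and it is not identically zero. The divisor $M_C$ is covered by surfaces $C\times C$, obtained by varying $(x,p)$ with the marked curves $C$ and $E$ and the point $y$ fixed. Choose such a surface through a point at which neither $q|_E$ nor the leading coefficient vanishes. On it, $w$ is a local equation of $\Delta_C$. By (b) and \eqref{eq:leading}, the leading coefficient restricts to a non-zero section
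\[
 R\in H^0\bigl(C\times C,\,(K_C^3\boxtimes K_C^a)((a+3)\Delta_C)\bigr).
\]
The genus of $C$ is at least two, so Lemma~\ref{lem:square} gives $a\geq0$. By \eqref{eq:a} and \eqref{eq:leading}, it follows that $a=1$ and $R|_{\Delta_C}\neq0$. This contradicts the second assertion of Lemma~\ref{lem:square}.
\end{proof}

\section{Kernels from theta functions of order three}\label{sec:theta}

For $\tau\in\fH_g$, let $A_\tau=\C^g/(\Z^g+\tau\Z^g)$. Let $\Theta\subset A_\tau$ be the symmetric theta divisor defined by the theta function $\theta[\delta]$ with characteristic $\delta$. We first prove a statement about jets; see \cite{BS} for general results of this type.

\begin{lemma}\label{lem:jets}
Let $\tau\in\Omega(\cT^c)\setminus Z_\delta$, and let $\mathfrak m$ be the ideal of the origin of $A_\tau$. Then the map
\[
 H^0(A_\tau,\cO(3\Theta))\longrightarrow\cO(3\Theta)\otimes\cO/\mathfrak m^3
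\]
is surjective.
\end{lemma}

\begin{proof}
The pair $(A_\tau,\Theta)$ is a product of Jacobians of smooth curves with symmetric theta divisors. By the K\"unneth formula it suffices to treat one factor, which we denote by $(A,\Theta)$.

If $A$ is elliptic, then $\Theta$ is a two-torsion point. It is not the origin, because $\tau\notin Z_\delta$. Hence $\cO(3\Theta-3[0])$ is a non-trivial line bundle of degree zero. Its first cohomology vanishes, which gives the assertion.

Let $\dim A\geq2$. Since $3\Theta$ is very ample, we only need to show that the image contains $\mathfrak m^2/\mathfrak m^3$. Let $\theta$ be a section defining $\Theta$. Choose a smooth point $c\neq0$ of $\Theta$, and a point $c'$ with $2c'=c$. For $s\in H^0(A,\cO(2\Theta))$, the product
\[
 \theta(\zeta+c)\,s(\zeta-c')
\]
is a section of $\cO(3\Theta)$, by the theorem of the square. The divisor $\Theta$ is irreducible, so $|2\Theta|$ embeds the Kummer variety \cite[Theorem~4.8.1]{BL}. As $-c'$ is not a two-torsion point, $s$ can be chosen to vanish there with any prescribed differential $\ell$. The product then has two-jet $d\theta_c\cdot\ell$. Finally, the covectors $d\theta_c$ span $\mathfrak m/\mathfrak m^2$, since the image of the Gauss map of $\Theta$ lies in no hyperplane \cite[Section~4.4]{BL}.
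\end{proof}

\begin{proposition}\label{prop:theta}
Let $V\subset\fH_g$ be a Stein open set disjoint from $Z_\delta$. Then every entry of $\Omega$ extends to second order over $\cT_V$.
\end{proposition}

\begin{proof}
We regard sections of $\cO(3\Theta)$ as entire functions of $\zeta\in\C^g$ with the same multipliers as $\theta[\delta]^3$. They form a holomorphic vector bundle on $\fH_g$. Since $\Omega$ is proper, $V\cap\Omega(\cT^c)$ is a closed analytic subset of $V$, and hence is Stein. Over it the two-jet map is a surjection of vector bundles, by Lemma~\ref{lem:jets}. Theorem~B gives holomorphic sections $\vartheta_{ij}$ over this subset with
\[
 \vartheta_{ij}(\zeta,\tau)=\zeta_i\zeta_j+O(|\zeta|^3).
\]

Let $\alpha=(\alpha_1,\dots,\alpha_g)$ be the normalised holomorphic differentials. On a smooth curve, the pullback of $\cO(\Theta)$ by the difference map $(x,y)\mapsto\int_y^x\alpha$ is $(L\boxtimes L)(\Delta)$. This is Riemann's theorem, and the isomorphism is division by the prime form \cite[Chapters~I and~II]{Fay}. Both bundles are trivialised along $\Delta$, the first by evaluation at $\zeta=0$ and the second by the residue. The unique fibrewise isomorphism respecting these trivialisations is holomorphic over $\cT$.

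Thus $\vartheta_{ij}$ pulls back to a holomorphic section of $(L^3\boxtimes L^3)(3\Delta)$ over $\cT_V$. Its coefficient near the diagonal is
\[
 \frac{\vartheta_{ij}\bigl(\int_y^x\alpha,\Omega\bigr)}{(x-y)^3}\bigl(1+O(x-y)\bigr)
 =\frac{\alpha_i(y)\alpha_j(y)}{x-y}+O(1).
\]
So it is a kernel for $\alpha_i\alpha_j$. By Rauch's variational formula, $d\Omega_{ij}$ is a constant multiple of $\alpha_i\alpha_j$. Now apply Corollary~\ref{cor:kernel}.
\end{proof}

\section{The covering associated with the Johnson kernel}\label{sec:johnson}

Let $H$ be the first integral homology of the surface. Put $\Lambda:=\wedge^3H/H$, where $H$ is embedded by exterior multiplication with the symplectic form. The primitive intermediate Jacobians of $H_3(A_\tau)$ form a family of complex tori
\[
 \cP=\widetilde\cP/\Lambda\longrightarrow\fH_g,
\]
where $\widetilde\cP$ is the total space of a holomorphic vector bundle on $\fH_g$. The Ceresa cycle defines a holomorphic lift $\nu:\cT^c\to\cP$ of $\Omega$ \cite[Section~4]{HR}.

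Let $\lambda$ be the determinant of the Hodge bundle. Let $D_h\subset\cT^c$ be the boundary divisor whose general points have components of genera $h$ and $g-h$. Hain--Reed construct a holomorphic line bundle $\mathcal B$ on $\cP$, the biextension bundle, such that
\begin{equation}\label{eq:HR}
 \nu^*\mathcal B\simeq\lambda^{8g+4}\Bigl(-\sum_{h=1}^{\lfloor g/2\rfloor}4h(g-h)D_h\Bigr).
\end{equation}
This is the pullback to $\cT^c$ of \cite[Theorem~3]{HR}. There it is stated as a formula for the first Chern class of an extension to $\overline{\mathcal M}_g$, where a line bundle is determined by its Chern class.

\begin{theorem}\label{thm:johnson}
For every subgroup $\Gamma\subset\cK_g$, the manifold $\Teich_g/\Gamma$ is Stein and $\fM_\Gamma$ is split.
\end{theorem}

\begin{proof}
Consider the covering $Q^c:=\cT^c\times_\cP\widetilde\cP$ of $\cT^c$, and let $Q\subset Q^c$ be the inverse image of $\cT$. Since $\Omega$ is proper, so are $\nu$ and its base change $\widetilde\nu:Q^c\to\widetilde\cP$.

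The manifold $\widetilde\cP$ is Stein and contractible, so every holomorphic line bundle on it is trivial. On $Q^c$, both $\lambda$ and $\nu^*\mathcal B$ are pulled back from $\widetilde\cP$. By \eqref{eq:HR}, there is a holomorphic function $u$ on $Q^c$ whose zero set is exactly $Q^c\setminus Q$. Then
\[
 (\widetilde\nu,1/u):Q\longrightarrow\widetilde\cP\times\C
\]
is proper. Its fibres are discrete, because those of $Q\to\fH_g$ are. It is therefore a finite map, and $Q$ is Stein.

A separating Dehn twist is represented in $\pi_1(\cT)=\cI_g$ by a small loop around the boundary. Hence $\cK_g$ maps trivially to $\pi_1(\cT^c)$. For $\Gamma\subset\cK_g$, the manifold $\Teich_g/\Gamma$ is thus a covering of a component of $Q$. Coverings of Stein manifolds are Stein \cite{Stein}, and Lemma~\ref{lem:stein} gives splitness.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
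(1) Choose an odd tail point. Let $\tau$ be its period matrix, and let $v\neq0$ be a tangent vector at $\tau$ to the image of its tail disc. Suppose that $\varphi\circ\Omega$ extends to second order.

Assume first that $\varphi:\fH_g\to Y$ has discrete fibres. Embed a neighbourhood of $\varphi(\tau)$ in $\C^n$, and let $V$ be its inverse image. The $n$ coordinates of $\varphi\circ\Omega$ extend to second order over $\cT_V$. By Theorem~\ref{thm:tail} they are constant on the tail disc. This contradicts the discreteness of the fibres.

Assume next that $\varphi$ is a polynomial. The principal congruence subgroup of level two in $\Sp_{2g}(\Z)$ acts on $\cT^c$ by changing the homology basis. It preserves $\delta$, so it permutes the odd tail points and their tail discs. By Theorem~\ref{thm:tail},
\[
 d\varphi(\gamma_*v)=0
\]
for every $\gamma$ in this subgroup. The left-hand side is a rational function of $\gamma$, regular on $\Sp_{2g}(\mathbb R)$, and the subgroup is Zariski dense. So the identity holds for all $\gamma\in\Sp_{2g}(\mathbb R)$. This group acts transitively on $\fH_g$ with irreducible isotropy representation. Hence $d\varphi=0$, contrary to the assumption that $\varphi$ is non-constant.

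By Lemma~\ref{lem:function}, it follows that $\omega_2(\fT)\neq0$, so $\fT$ is non-projected. Taking for $\varphi$ the quotient map to the coarse space of $\cA_g$, we see that the period map does not extend to $\fT$, nor therefore to $\fM_g^\pm$.

By Lemma~\ref{lem:function}(2), the argument is unchanged if $\fT$ is replaced by a finite covering. We record the consequence:
\begin{equation}\label{eq:finite}
 \text{if }[\cI_g:\Gamma\cap\cI_g]<\infty,\text{ then the period map does not extend to }\fM_\Gamma.
\end{equation}

\smallskip
(2) If $V\cap Z_\delta=\emptyset$, apply Proposition~\ref{prop:theta}. Conversely, suppose that $V$ contains the period matrix of a curve of compact type with an elliptic component $E$ on which $\delta$ is odd. Reassemble the components of positive genus into a chain with $E$ at one end. This does not change the period matrix. Then smooth slightly all the nodes except the one on $E$. The result is an odd tail point of $\cT_V^c$. Some entry of $\Omega$ is non-constant on its tail disc. By Theorem~\ref{thm:tail}, this entry does not extend to second order over $\cT_V$.

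\smallskip
(3) If $\Gamma\subset\cK_g$, then $\fM_\Gamma$ is split by Theorem~\ref{thm:johnson}. A splitting gives a projection, and a projection gives an extension of the period map. In view of \eqref{eq:finite}, it remains to show that either $\Gamma\subset\cK_g$, or $\Gamma':=\Gamma\cap\cI_g$ has finite index in $\cI_g$.

We use Johnson's theorems \cite{Johnson}. The group $\cI_g$ is finitely generated. The Johnson homomorphism $j:\cI_g\to\Lambda$ is surjective and equivariant, has kernel $\cK_g$, and induces an isomorphism $H_1(\cI_g,\mathbb Q)\simeq\Lambda\otimes\mathbb Q$. Moreover, $\Lambda\otimes\mathbb Q$ is a faithful irreducible representation of $\Sp_{2g}$.

Suppose that $j(\Gamma')=0$. Since $[\Gamma,\cI_g]\subset\Gamma'$, the group $\Gamma$ acts trivially on $\Lambda$. Hence $\Gamma\subset\cI_g$, and $\Gamma=\Gamma'\subset\cK_g$.

Suppose instead that $j(\Gamma')\neq0$. This subgroup of $\Lambda$ is invariant under the image of $\Mod_g[\delta]$, which is Zariski dense in $\Sp_{2g}$. By irreducibility it has finite index in $\Lambda$. So $\cI_g/\Gamma'$ is a finitely generated group with finite abelianisation. It is nilpotent by the hypothesis on $\Gamma$, and is therefore finite.
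\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG}
E.~Arbarello, M.~Cornalba and P.~Griffiths,
\emph{Geometry of algebraic curves, Volume II},
Grundlehren Math. Wiss. \textbf{268}, Springer, 2011.

\bibitem{BS}
T.~Bauer and T.~Szemberg,
\emph{Higher order embeddings of abelian varieties},
Math. Z. \textbf{224} (1997), 449--455.

\bibitem{BL}
C.~Birkenhake and H.~Lange,
\emph{Complex abelian varieties}, second edition,
Grundlehren Math. Wiss. \textbf{302}, Springer, 2004.

\bibitem{CV}
G.~Codogni and F.~Viviani,
\emph{Moduli and periods of supersymmetric curves},
Adv. Theor. Math. Phys. \textbf{23} (2019), 345--402.

\bibitem{CDN}
M.~Corr\^ea, R.~Donagi and S.~Noja,
\emph{Supermoduli spaces are non-projected in every genus $g\geq3$},
arXiv:2610.00490.

\bibitem{CN}
M.~Corr\^ea and S.~Noja,
\emph{Compactified supermoduli space is almost never projected},
arXiv:2606.06733.

\bibitem{DHP}
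E.~D'Hoker and D.~H.~Phong,
\emph{Two-loop superstrings II. The chiral measure on moduli space},
Nuclear Phys. B \textbf{636} (2002), 3--60.

\bibitem{DN}
R.~Donagi and S.~Noja,
\emph{Genus 4 supermoduli space is not projected},
arXiv:2608.24996.

\bibitem{DWnp}
R.~Donagi and E.~Witten,
\emph{Supermoduli space is not projected},
in \emph{String-Math 2012}, Proc. Sympos. Pure Math. \textbf{90}, Amer. Math. Soc., 2015, 19--71.

\bibitem{DWat}
R.~Donagi and E.~Witten,
\emph{Super Atiyah classes and obstructions to splitting of supermoduli space},
Pure Appl. Math. Q. \textbf{9} (2013), 739--788.

\bibitem{Fay}
J.~Fay,
\emph{Theta functions on Riemann surfaces},
Lecture Notes in Math. \textbf{352}, Springer, 1973.

\bibitem{FKP}
G.~Felder, D.~Kazhdan and A.~Polishchuk,
\emph{Superperiods and superstring measure near the boundary of the moduli space of supercurves},
arXiv:2408.11136.

\bibitem{Green}
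P.~Green,
\emph{On holomorphic graded manifolds},
Proc. Amer. Math. Soc. \textbf{85} (1982), 587--590.

\bibitem{Hain}
R.~Hain,
\emph{Finiteness and Torelli spaces},
in \emph{Problems on mapping class groups and related topics}, Proc. Sympos. Pure Math. \textbf{74}, Amer. Math. Soc., 2006, 57--70.

\bibitem{HR}
R.~Hain and D.~Reed,
\emph{On the Arakelov geometry of moduli spaces of curves},
J. Differential Geom. \textbf{67} (2004), 195--228; numbering as in arXiv:math/0211097.

\bibitem{JohnsonSpin}
D.~Johnson,
\emph{Spin structures and quadratic forms on surfaces},
J. London Math. Soc. (2) \textbf{22} (1980), 365--373.

\bibitem{Johnson}
D.~Johnson,
\emph{The structure of the Torelli group I, II, III},
Ann. of Math. (2) \textbf{118} (1983), 423--442; Topology \textbf{24} (1985), 113--126 and 127--144.

\bibitem{Keel}
S.~Keel,
\emph{Basepoint freeness for nef and big line bundles in positive characteristic},
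Ann. of Math. (2) \textbf{149} (1999), 253--286.

\bibitem{Stein}
K.~Stein,
\emph{\"Uberlagerungen holomorph-vollst\"andiger komplexer R\"aume},
Arch. Math. \textbf{7} (1956), 354--361.

\bibitem{Witten}
E.~Witten,
\emph{Notes on super Riemann surfaces and their moduli},
Pure Appl. Math. Q. \textbf{15} (2019), 57--211.

\end{thebibliography}
\end{document}
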